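\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Partial duals of graphs on surfaces, excluded minors\\ and the graphs of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ribbon graphs of classical link diagrams are the partial duals of plane graphs. Moffatt characterized these, and the partial duals of graphs in the projective plane, by separability and by excluded minors. We treat surfaces of every genus. We prove that a ribbon graph has a partial dual of Euler genus at most $k$ if and only if each of its minors with at most $\binom{k+5}{4}$ edges has one. There are therefore finitely many excluded minors for each $k$, and we construct some with at least $\binom{k+2}{2}$ edges. The finiteness extends to twists of arbitrary delta-matroids. We also relate the partial duals of minimum genus by a move, and show that computing this minimum is NP-hard but fixed-parameter tractable.
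\end{abstract}

\section{Overview}

\subsection{Introduction and motivation}

Splicing all of the crossings of a link diagram produces a ribbon graph \cite{DFKLS}, and the ribbon graphs produced by the different splicings are the partial duals of a Tait graph of the diagram \cite{Ch}. The same construction applies to checkerboard colourable diagrams on any closed surface. To find the simplest surface on which a ribbon graph $G$ represents such a diagram, one must therefore understand
\[ \mu(G):=\min\{\gamma(G^A) \mid A\subseteq E(G)\}, \]
where $G^A$ is the partial dual and $\gamma$ is the Euler genus. Write $\calP_k$ for the class of ribbon graphs with $\mu(G)\le k$. The class $\calP_0$, which corresponds to classical link diagrams, was determined by Moffatt in \cite{Mo12}. It has the following properties.
\begin{enumerate}
\item[P1.] A ribbon graph is in $\calP_0$ exactly when it has a plane-biseparation \cite[Main Theorem 1]{Mo12}, or equivalently when it avoids three specific minors \cite{Mo16a}.
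\item[P2.] Its plane partial duals are all obtained from one of them by dualizing join-summands \cite[Main Theorem 2]{Mo12}.
\item[P3.] Membership is easy to test. For a one-vertex ribbon graph, P1 asks only for orientability and a bipartite intersection graph.
\end{enumerate}
The paper \cite{Mo12} closes with the problem of higher genus. The three properties suggest three questions about general $k$.
\begin{enumerate}
\item[Q1.] Which ribbon graphs are in $\calP_k$? Do finitely many excluded minors suffice to say?
\item[Q2.] How are the minimum genus partial duals of a ribbon graph related?
\item[Q3.] How hard is it to decide membership of $\calP_k$?
\end{enumerate}

For $k=1$, Moffatt answered Q1 and Q2 through separability \cite{Mo13} and found the three excluded minors \cite{Mo16b}. Chun, Hall, Merino, Moffatt and Noble \cite{CHMMN} extended the characterizations to delta-matroids. They also gave a connectivity formula for the width of a given twist, and so for $\gamma(G^A)$ when $A$ is given; the difficulty in Q1 lies in the choice of $A$. For $k=2$, Gitler, Rodr\'iguez-Mart\'inez and Rodr\'iguez S\'anchez obtained an excluded minor characterization under an additional hypothesis on the intersection graphs of all one-vertex partial duals (see the account in \cite[Section 1]{De}).

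Finiteness for all $k$ would follow, without any bound, from Moffatt's conjecture that ribbon graphs are well-quasi-ordered by minors \cite{Mo16a}. As far as we know, that conjecture is open, and finiteness has not previously been proved for any $k\ge2$. For a different class, the pseudo-orientable ribbon graphs, Deng \cite{De} recently proved finiteness by bounding the size of an excluded minor.

\subsection{Overview of results}

Our principal result (Theorems~\ref{t.char} and~\ref{t.lower}) answers Q1 for every $k$, with a polynomial bound.

\begin{maintheorem}\label{m1}
Let $k\ge0$. A ribbon graph has a partial dual of Euler genus at most $k$ if and only if each of its minors with at most $\binom{k+5}{4}$ edges has one. In particular, $\calP_k$ has finitely many excluded minors. The largest of them has at least $\binom{k+2}{2}$ edges.
\end{maintheorem}

The proof takes place in a matroid of rank $\gamma(G)$ whose bases are the sets of edges left over by the tree-cotree decompositions of $G$. We show that if deleting $e$ and contracting $e$ both lower $\mu$, then four hyperplanes of this matroid cover every edge but $e$. Only a few elements of a matroid of small rank can have this property. The argument also shows that, for every $k$, the delta-matroids with a twist of width at most $k$ have finitely many excluded minors. This was known for $k\le1$ \cite{CHMMN}.

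For Q2 we introduce quasi-summands (Definition~\ref{d.qs}). In a plane graph these are the unions of blocks, so the case $k=0$ of the next result (Theorem~\ref{t.moves}) amounts to P2.

\begin{maintheorem}
If $\mu(G)=k$, then there are at most $2^k$ partial duals of $G$ from which all of its partial duals of Euler genus $k$ can be reached. At most $k+1$ moves are needed, each of which dualizes a quasi-summand and preserves the genus.
\end{maintheorem}

Finally, Theorems~\ref{t.fpt} and~\ref{t.np} answer Q3.

\begin{maintheorem}
Given a ribbon graph $G$ of size $n$ and an integer $k$, one can decide whether $G\in\calP_k$ in time $2^kn^{O(1)}$. The problem is NP-complete when $k$ is part of the input.
\end{maintheorem}

Several ideas are borrowed. The inequalities in Lemma~\ref{l.uncross} and the branching in Section~\ref{s.min} come from the method of persistent bisubmodular relaxations of Iwata, Wahlstr\"om and Yoshida \cite{IWY}. Counting indispensable elements by multilinear algebra in an auxiliary matroid is in the spirit of Lov\'asz \cite{Lo} and of Kratsch and Wahlstr\"om \cite{KW}. Elements that can be neither deleted nor contracted are also the subject of the work on intertwining matroid connectivities in \cite{CW,HZ}.

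Section~\ref{s.back} collects background, and Section~\ref{s.frame} develops the tools used for all three questions. Excluded minors are treated in Section~\ref{s.char}, and minimum genus partial duals in Section~\ref{s.min}. Section~\ref{s.knots} returns to link diagrams.

\section{Embedded graphs and delta-matroids}\label{s.back}

Everything in this section is standard. For matroid terminology we follow \cite{Ox}.

\subsection{Ribbon graphs and their minors}

Our ribbon graphs may be non-orientable or disconnected. If $G$ has $c$ components, $v$ vertices, $n$ edges and $f$ boundary components, its \emph{Euler genus} is $\gamma(G)=2c-v+n-f$. The \emph{partial dual} $G^A$, defined by Chmutov \cite{Ch}, is formed by gluing a disc to each boundary component of the spanning ribbon subgraph $(V(G),A)$ and removing the interiors of the old vertices. It satisfies $(G^A)^B=G^{A\sd B}$, and $G^{E(G)}$ is the geometric dual $G^*$. Partial duality preserves orientability.

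Contraction is defined by $G/e=G^{\{e\}}\bs e$. A \emph{minor} results from deleting edges, contracting edges and deleting isolated vertices. An \emph{excluded minor} for a minor-closed class is a ribbon graph outside the class whose proper minors are all inside it. We write $M(G)$ for the cycle matroid of $G$, and $r_G$ for its rank function.

\subsection{Framed graphs and their states}\label{ss.framed}

A \emph{framed graph} (see \cite{Ma}) is a $4$-regular graph $\Gamma$ in which the half-edges at each vertex are divided into two \emph{opposite} pairs. The other two ways of pairing these half-edges are the \emph{splicings} of the vertex. A \emph{state} $\sigma$ selects a splicing at each vertex, and $\bar\sigma$ selects the other one at each vertex. A state divides the edges into closed curves, whose number we denote by $|\sigma|$.

Attach a black disc along each curve of $\sigma$ and a white disc along each curve of $\bar\sigma$. This embeds $\Gamma$ in a closed surface $\Sigma(\sigma)$, with the two opposite pairs crossing at each vertex. Let $G(\Gamma,\sigma)$ be the Tait graph of this embedding: it has a vertex in each black disc and an edge through each vertex of $\Gamma$. If $\Gamma$ has $c$ components and $n$ vertices, then
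\begin{equation}\label{e.state}
\gamma(G(\Gamma,\sigma))=2c+n-|\sigma|-|\bar\sigma|=\dim H_1(\Sigma(\sigma);\mathbb Z_2).
\end{equation}

We use the following facts (see \cite{Ch,EMM}). Every ribbon graph $G$ without isolated vertices equals $G(\Gamma,\sigma)$ for a state $\sigma$ of its medial graph $\Gamma$. Changing $\sigma$ at the vertices in $A$ gives $G^A$. The two framed graphs obtained by splicing $\Gamma$ at a vertex $e$ are the medial graphs of $G\bs e$ and $G/e$.

\subsection{Delta-matroids}

A \emph{delta-matroid} $D=(E,\calF)$ is a finite set $E$ with a non-empty family $\calF$ of \emph{feasible} subsets satisfying the exchange axiom \cite{Bo87}: if $F,F'\in\calF$ and $u\in F\sd F'$, then $F\sd\{u,v\}\in\calF$ for some $v\in F\sd F'$, possibly equal to $u$. Its \emph{width} is $\max|F|-\min|F|$, taken over $F\in\calF$. The \emph{twist} $D*A$ has feasible sets $F\sd A$ for $F\in\calF$. Let $\mu(D)$ be the least width of a twist of $D$.

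An element is a \emph{loop} if it lies in no feasible set, and a \emph{coloop} if it lies in all of them. If $e$ is neither, then $D\bs e$ and $D/e$ are the delta-matroids on $E\bs e$ with feasible sets $\{F\in\calF\mid e\notin F\}$ and $\{F\bs e\mid e\in F\in\calF\}$, respectively. If $e$ is a loop or a coloop, both have feasible sets $\{F\bs e\mid F\in\calF\}$.

\begin{proposition}[Bouchet \cite{Bo89}; Chun, Moffatt, Noble and Rueckriemen \cite{CMNR}]\label{p.dg}
Let $G$ be a ribbon graph. The sets $F\subseteq E(G)$ for which $(V(G),F)$ has exactly one boundary component in each component of $G$ are the feasible sets of a delta-matroid $D(G)$. Moreover:
\begin{enumerate}
\item $D(G^A)=D(G)*A$, $D(G\bs e)=D(G)\bs e$ and $D(G/e)=D(G)/e$;
\item the smallest feasible sets are the bases of $M(G)$, and the largest are the complements of the bases of $M(G^*)$;
\item the width of $D(G)$ is $\gamma(G)$.
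\end{enumerate}
\end{proposition}

It follows that $\mu(G)=\mu(D(G))$.

\section{A framework for Questions Q1--Q3}\label{s.frame}

To choose a partial dual is to decide, for each edge, whether to dualize it. In this section we extend the genus to choices that leave some edges undecided. Throughout, $D=(E,\calF)$ is a delta-matroid.

\subsection{Sign vectors}

A \emph{sign vector} is an element $x$ of $\{-1,0,1\}^E$. It is \emph{full} if it has no zero entry. Put $x(F)=\sum_{e\in F}x_e$, and define
\[ h(x)=\max_{F\in\calF}x(F),\qquad w(x)=h(x)+h(-x). \]
Then $w(x)$ is a non-negative integer, and $w(-x)=w(x)$. A feasible set $F$ with $x(F)=h(x)$ is \emph{$x$-maximal}. We add a subscript to $h$ or $w$ when the delta-matroid is not $D$.

Let $\one_S$ be the indicator vector of $S$, let $\delta_e=\one_{\{e\}}$, and let $x^A=\one_{E\bs A}-\one_A$. With products taken coordinatewise, $y(F\sd A)=(x^Ay)(F)+y(A)$ for every sign vector $y$. Hence
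\begin{equation}\label{e.twist}
w_{D*A}(y)=w(x^Ay).
\end{equation}
In particular, $w(x^A)$ is the width of $D*A$, so $\mu(D)$ is the minimum of $w$ over the full vectors. A full vector attaining this minimum is \emph{optimal}.

We say that $x$ \emph{extends} $y$, and write $y\sqsubseteq x$, if $x_e=y_e$ whenever $y_e\ne0$. We need three operations.
\begin{itemize}
\item $x\sqcap y$ equals $x$ where $x$ and $y$ agree, and is zero elsewhere.
\item $x\sqcup y=x+y-(x\sqcap y)$, which is the coordinatewise sign of $x+y$.
\item $y\circ x$ equals $y$ where $y$ is non-zero, and equals $x$ elsewhere.
\end{itemize}

The next two lemmas are forms of the well-known greedy and bisubmodular properties of delta-matroids \cite{Bo87,BC}. We include their short proofs.

\begin{lemma}\label{l.greedy}
If $y\sqsubseteq x$, then some feasible set is both $x$-maximal and $y$-maximal.
\end{lemma}
\begin{proof}
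Choose an $x$-maximal set $F$ and a $y$-maximal set $F'$ with $|F\sd F'|$ as small as possible. Suppose that $y(F)<y(F')$. Then $y(F\sd\{u\})=y(F)+1$ for some $u\in F\sd F'$, and so $x(F\sd\{u\})=x(F)+1$. Take $v\in F\sd F'$ with $F\sd\{u,v\}$ feasible. This set has $x$-value at least $x(F)$ and is closer to $F'$ than $F$ is, a contradiction. So $F$ is $y$-maximal.
\end{proof}

\begin{lemma}\label{l.uncross}
Let $x$ and $y$ be sign vectors.
\begin{enumerate}
\item $h(x\sqcap y)+h(x\sqcup y)\le h(x)+h(y)$, and the same inequality holds for $w$.
\item If $d=w(y)-w(x\sqcap y)$, then $w(x\sqcup y)\le w(x)+d$ and $w(y\circ x)\le w(x\sqcup y)+d$.
\item If $x$ is full and $w(x)\le\mu(D)+1$, then $w(x\sqcap y)\le w(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $x\sqcap y\sqsubseteq x\sqcup y$, some feasible set $F$ is maximal for both. Then $h(x\sqcap y)+h(x\sqcup y)=x(F)+y(F)\le h(x)+h(y)$. Adding the inequality for $-x$ and $-y$ gives the one for $w$.

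For (2), apply (1) to $x$ and $y$, and then to $x\sqcup y$ and $y$, noting that $(x\sqcup y)\sqcap y=x\sqcap y$ and $(x\sqcup y)\sqcup y=y\circ x$.

In (3) the vector $y\circ x$ is full, so (2) gives $\mu(D)\le w(y\circ x)\le\mu(D)+1+2d$. As $d$ is an integer, $d\ge0$.
\end{proof}

\subsection{Deletion and contraction}\label{ss.dc}

Fix an element $e$ that is neither a loop nor a coloop. We identify sign vectors on $E\bs e$ with sign vectors $s$ on $E$ having $s_e=0$. For such $s$, let $p(s)=1$ if no $s$-maximal set contains $e$, and let $q(s)=1$ if every $s$-maximal set contains $e$. In the remaining cases these numbers are $0$. They are never both $1$.

\begin{lemma}\label{l.pq}
If $s_e=0$, then
\begin{align}
w(s+\delta_e)&=w(s)+1-p(s)-q(-s) \label{e.add}\\
&=w_{D/e}(s)+1+p(-s)-q(-s) \label{e.con}\\
&=w_{D\bs e}(s)+1+q(s)-p(s). \label{e.del}
\end{align}
Furthermore, if $y\sqsubseteq s$, then $p(y)\le p(s)$ and $q(y)\le q(s)$.
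\end{lemma}
\begin{proof}
From the definitions,
\begin{equation}\label{e.h}
h(s+\delta_e)=h(s)+1-p(s),\qquad h(s-\delta_e)=h(s)-q(s).
\end{equation}
Adding the first equation for $s$ to the second for $-s$ gives \eqref{e.add}.

Since $e$ is not a loop and $\delta_e\sqsubseteq s+\delta_e$, Lemma~\ref{l.greedy} gives an $(s+\delta_e)$-maximal set containing $e$. Thus $h_{D/e}(s)=h(s+\delta_e)-1=h(s)-p(s)$. Similarly, some $(s-\delta_e)$-maximal set avoids $e$, so $h_{D\bs e}(s)=h(s)-q(s)$. Therefore
\[ w_{D/e}(s)=w(s)-p(s)-p(-s),\qquad w_{D\bs e}(s)=w(s)-q(s)-q(-s), \]
and \eqref{e.con} and \eqref{e.del} follow from \eqref{e.add}.

If $y\sqsubseteq s$, then Lemma~\ref{l.uncross}(1) gives $h(y)+h(s\pm\delta_e)\le h(s)+h(y\pm\delta_e)$. By \eqref{e.h}, these are the two remaining inequalities.
\end{proof}

\begin{corollary}\label{c.drop}
For every $e\in E$, both $\mu(D\bs e)$ and $\mu(D/e)$ lie between $\mu(D)-2$ and $\mu(D)$. They equal $\mu(D)$ if $e$ is a loop or a coloop.
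\end{corollary}
\begin{proof}
As $w(x)=w(-x)$, the number $\mu(D)$ is the minimum of $w(s+\delta_e)$ over the vectors $s$ that are full on $E\bs e$. If $e$ is a loop or a coloop, then $w(s+\delta_e)=w_{D\bs e}(s)=w_{D/e}(s)$. Otherwise use \eqref{e.con} and \eqref{e.del}.
\end{proof}

In particular, $\calP_k$ and its delta-matroid analogue are minor-closed, as was shown in \cite{Mo16a} and \cite{CHMMN}.

\subsection{The tree-cotree matroid}

For $S,Q\subseteq E$ define
\[ \varphi(S)=w(\one_S),\qquad \rho(Q)=\min\{\varphi(S)\mid Q\subseteq S\subseteq E\}. \]

\begin{lemma}\label{l.N}
The function $\rho$ is the rank function of a matroid $N(D)$ on $E$, whose rank is the width of $D$.
\end{lemma}
\begin{proof}
Clearly $\rho$ is integer-valued and increasing, with $\rho(\emptyset)=0$ and $\rho(\{e\})\le\varphi(\{e\})\le1$. By Lemma~\ref{l.uncross}(1), $\varphi$ is submodular. If $S$ and $S'$ attain the minima for $Q$ and $Q'$, then
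\[ \rho(Q\cap Q')+\rho(Q\cup Q')\le\varphi(S\cap S')+\varphi(S\cup S')\le\rho(Q)+\rho(Q'). \]
So $\rho$ is a matroid rank function. Finally, $\rho(E)=w(\one_E)$ is the width.
\end{proof}

\begin{lemma}\label{l.rep}
If $D=D(G)$ for a ribbon graph $G$, then for all $B\subseteq E$,
\begin{equation}\label{e.phi}
\varphi(E\bs B)=\gamma(G)+r_G(B)+r_{G^*}(B)-|B|.
\end{equation}
Moreover, $N(D)$ is the dual of the matroid union of $M(G)$ and $M(G^*)$, and it is representable over $\mathbb R$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l.greedy}, $h(\one_{E\bs B})$ is attained by a largest feasible set, and $h(-\one_{E\bs B})$ by a smallest one. Proposition~\ref{p.dg}(2) then gives
\[ h(\one_{E\bs B})=|E|-r_{G^*}(E)-|B|+r_{G^*}(B),\qquad h(-\one_{E\bs B})=r_G(B)-r_G(E). \]
Adding these, and using $\varphi(E)=\gamma(G)$, proves \eqref{e.phi}.

By the matroid union theorem \cite{Ox}, the union $U$ has rank function
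\[ r_U(X)=\min_{B\subseteq X}\bigl(|X\bs B|+r_G(B)+r_{G^*}(B)\bigr)=|X|-\gamma(G)+\rho(E\bs X). \]
So the rank of $Q$ in the dual of $U$ is $|Q|+r_U(E\bs Q)-r_U(E)=\rho(Q)$. Graphic matroids are representable over $\mathbb R$, and representability over an infinite field is preserved by matroid union \cite{PW} and by duality.
\end{proof}

Thus, for connected $G$, a basis of $N(D(G))$ is what remains after removing a spanning tree of $G$ and a disjoint spanning tree of $G^*$. These are the leftover sets of Eppstein's tree-cotree decompositions \cite{Ep}.

\section{Partial duals of graphs on surfaces and excluded minors}\label{s.char}

We now prove Main Theorem~\ref{m1}, beginning with the upper bound.

\subsection{A characterization by small minors}

\begin{theorem}\label{t.char}
Let $k\ge0$.
\begin{enumerate}
\item Every excluded minor for $\calP_k$ has at most $\binom{k+5}{4}$ edges.
\item Every excluded minor for the class of delta-matroids with a twist of width at most $k$ has at most $(4^{k+2}-1)/3$ elements.
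\end{enumerate}
In both cases there are finitely many excluded minors.
\end{theorem}

\begin{definition}
An element $e$ of a delta-matroid $D$ is \emph{critical} if $\mu(D\bs e)<\mu(D)$ and $\mu(D/e)<\mu(D)$. An edge of a ribbon graph $G$ is \emph{critical} if it is critical in $D(G)$.
\end{definition}

The theorem will follow from a bound on the number of critical elements. The main step is the following lemma.

\begin{lemma}\label{l.four}
If $e$ is critical in $D$, then $E\bs e$ is the union of four sets, none of which spans $e$ in $N(D)$.
\end{lemma}
\begin{proof}
Write $\mu=\mu(D)$. By Corollary~\ref{c.drop}, $e$ is neither a loop nor a coloop, so the notation of Subsection~\ref{ss.dc} applies. Choose sign vectors $s$ and $t$, both full on $E\bs e$, with
\[ w_{D/e}(s)\le\mu-1\qquad\text{and}\qquad w_{D\bs e}(t)\le\mu-1. \]
For $a,b\in\{1,-1\}$ the vectors $as+\delta_e$ and $bt+\delta_e$ are full. So \eqref{e.con} and \eqref{e.del} give
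\begin{align*}
\mu&\le w(as+\delta_e)\le\mu+p(-as)-q(-as),\\
\mu&\le w(bt+\delta_e)\le\mu+q(bt)-p(bt).
\end{align*}
Since $p$ and $q$ are never both $1$, we deduce that
\begin{equation}\label{e.zero}
q(-as)=0,\qquad p(bt)=0,
\end{equation}
and also that
\begin{equation}\label{e.near}
w(as+\delta_e)\le\mu+1,\qquad w(bt+\delta_e)\le\mu+1.
\end{equation}

The four sets
\[ Q_{ab}=\{g\in E\bs e\mid s_g=a,\ t_g=b\} \]
cover $E\bs e$. Fix $a$ and $b$, and put $Q=Q_{ab}$. We have $\one_Q\sqsubseteq bt$ and $-\one_Q\sqsubseteq-as$. By \eqref{e.zero} and the last part of Lemma~\ref{l.pq}, $p(\one_Q)=q(-\one_Q)=0$. Equation~\eqref{e.add} now gives
\[ \varphi(Q\cup e)=\varphi(Q)+1. \]
Next, let $S$ be any set containing $Q\cup e$. Then
\[ (bt+\delta_e)\sqcap\bigl((as+\delta_e)\sqcap\one_S\bigr)=\one_{Q\cup e}. \]
By \eqref{e.near} we may apply Lemma~\ref{l.uncross}(3) twice, obtaining $\varphi(Q\cup e)\le\varphi(S)$. Hence
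\[ \rho(Q\cup e)=\varphi(Q\cup e)=\varphi(Q)+1>\rho(Q), \]
and $Q$ does not span $e$.
\end{proof}

The count itself uses an induction and a standard polynomial argument.

\begin{lemma}\label{l.count}
Let $N$ be a matroid of rank $r$. Let $C$ be a set of elements such that, for each $e\in C$, the set $C\bs e$ is covered by four sets that do not span $e$. Then $|C|\le(4^r-1)/3$. If $N$ is representable over a field, then $|C|\le\binom{r+3}{4}$.
\end{lemma}
\begin{proof}
If $r=0$, then every set spans every element, so $C$ is empty. Suppose that $r\ge1$ and $e\in C$. For each of the four sets $Q$ belonging to $e$, the set $Q\cap C$ has rank at most $r-1$, and it satisfies the hypothesis in the restriction of $N$ to $Q\cap C$. By induction,
\[ |C|\le1+4(4^{r-1}-1)/3=(4^r-1)/3. \]

Now let $N$ be represented by vectors $v_g$ in an $r$-dimensional space. For $e\in C$ and each of its four sets $Q$, choose a linear form that is $1$ at $v_e$ and $0$ at $v_g$ for all $g\in Q$. Let $P_e$ be the product of these four forms. Then $P_e(v_e)=1$, and $P_e(v_g)=0$ for $g\in C\bs e$. So the $P_e$ are linearly independent in the space of homogeneous quartics in $r$ variables, which has dimension $\binom{r+3}{4}$.
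\end{proof}

\begin{proposition}\label{p.crit}
A delta-matroid $D$ has at most $(4^{\mu(D)}-1)/3$ critical elements. A ribbon graph $G$ has at most $\binom{\mu(G)+3}{4}$ critical edges.
\end{proposition}
\begin{proof}
The minors $(D*A)\bs e$ and $(D*A)/e$ are twists of $D\bs e$ and $D/e$, in some order. So twisting does not change the set of critical elements, and we may assume that $D$ has width $\mu(D)$, or that $\gamma(G)=\mu(G)$. The result now follows from Lemmas~\ref{l.N}, \ref{l.rep}, \ref{l.four} and~\ref{l.count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.char}]
Let $G$ be an excluded minor for $\calP_k$. It has at least one edge and no isolated vertex. For each edge $e$, both $\mu(G\bs e)$ and $\mu(G/e)$ are at most $k$, while $\mu(G)>k$. So every edge is critical, and $\mu(G)\le k+2$ by Corollary~\ref{c.drop}. Proposition~\ref{p.crit} gives $|E(G)|\le\binom{k+5}{4}$. Only finitely many ribbon graphs without isolated vertices have so few edges. The argument for delta-matroids is the same.
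\end{proof}

\begin{corollary}
Every ribbon graph $G$ has a minor $H$ with $\mu(H)=\mu(G)$ and at most $\binom{\mu(G)+3}{4}$ edges.
\end{corollary}
\begin{proof}
Among the minors with the same value of $\mu$, choose $H$ with fewest edges. All of its edges are critical.
\end{proof}

\subsection{Excluded minors from line arrangements}

We next show that the bound in Theorem~\ref{t.char}(1) cannot be made subquadratic, and that the lists of excluded minors grow very quickly.

Let $m\ge3$ be odd, and take $m$ lines in the real projective plane $\mathbb{RP}^2$, no three concurrent. Their union is a connected framed graph $\Gamma$ with $n=\binom m2$ vertices, in which two half-edges at a vertex are opposite when they lie on the same line.

\begin{theorem}\label{t.lower}
For every state $\sigma$ of $\Gamma$, the ribbon graph $G=G(\Gamma,\sigma)$ is orientable, has $\mu(G)=m-1$, and is an excluded minor for both $\calP_{m-3}$ and $\calP_{m-2}$. For $m\ge5$, at least $2^{n}/m!$ inequivalent ribbon graphs arise in this way.
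\end{theorem}

Taking $m$ to be whichever of $k+2$ and $k+3$ is odd gives the lower bound in Main Theorem~\ref{m1}. It also shows that $\calP_k$ has at least $2^{k^2/2-O(k\log k)}$ excluded minors.

\begin{proof}
We first show that $\mu(G)\ge m-1$. For any state $\tau$, the lines become simple closed curves $L_1,\dots,L_m$ in $\Sigma(\tau)$, any two of which meet in a single transverse crossing. So their mod $2$ intersection numbers satisfy $L_i\cdot L_j=1$ for $i\ne j$. The sum of all the $L_i$ is the boundary of the black discs, and hence $L_i\cdot L_i=m-1=0$ in $\mathbb Z_2$. The kernel of the matrix $(L_i\cdot L_j)$ consists of the constant vectors, so its rank is $m-1$. By \eqref{e.state}, $\gamma(G(\Gamma,\tau))\ge m-1$.

Next we show that $\mu(G\bs e)\le m-3$ and $\mu(G/e)\le m-3$ for every $e$. Let $\Gamma'$ be obtained from $\Gamma$ by either splicing at $e$. It has $n-1$ vertices. It is connected, because each of its vertices lies on a line that avoids $e$, and any two such lines meet. By Subsection~\ref{ss.framed} and \eqref{e.state}, it is enough to find a state $\tau$ of $\Gamma'$ with
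\begin{equation}\label{e.goal}
|\tau|+|\bar\tau|\ge n-m+4.
\end{equation}

The two lines through $e$ form four corners at $e$, and the chosen splicing follows the boundaries of two non-adjacent corners. Choose a new line $\ell$ through $e$ that passes through the other two corners and contains no other vertex. It meets the arrangement in $m-1$ points, and so it meets at most $m-1$ of the open regions of $\mathbb{RP}^2\bs\Gamma$. By Euler's formula there are $n+1$ regions. Hence at least $n-m+2$ of them are disjoint from $\ell$.

In the affine plane $\mathbb{RP}^2\bs\ell$, colour the complement of the arrangement black and white according to the sign of a product of affine equations of the $m$ lines. At every vertex other than $e$, let $\tau$ follow the black corners, so that $\bar\tau$ follows the white ones. The boundary of a region disjoint from $\ell$ is then a curve of $\tau$ or of $\bar\tau$, according to its colour. By the choice of $\ell$, this is true even when the region has a corner at $e$. Regions of the same colour share no edge, so they give different curves.

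Since $m\ge3$, the line $\ell$ crosses the interior of some edge of $\Gamma$. That edge lies on none of the curves counted so far, so each of $\tau$ and $\bar\tau$ has a further curve. This proves \eqref{e.goal}.

It follows that $G$ is an excluded minor for $\calP_{m-3}$ and $\calP_{m-2}$, and that $\mu(G)=m-1$ by Corollary~\ref{c.drop}. For a state $\tau$ of $\Gamma$ attaining this minimum, the $L_i$ span $H_1(\Sigma(\tau);\mathbb Z_2)$. Every class then has self-intersection zero, so $\Sigma(\tau)$ is orientable, and therefore so is $G$.

Finally, let $m\ge5$, so that $\Gamma$ is a simple graph. An equivalence from $G(\Gamma,\sigma)$ to $G(\Gamma,\sigma')$ induces an automorphism of the framed graph $\Gamma$ taking $\sigma$ to $\sigma'$. An automorphism permutes the lines. If it fixes each line, then it fixes each vertex and is the identity. So there are at most $m!$ automorphisms, and the $2^n$ states give at least $2^n/m!$ inequivalent ribbon graphs.
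\end{proof}

\section{Partial duals of minimum genus}\label{s.min}

This section deals with Q2 and Q3. Call a set $A\subseteq E(G)$ \emph{optimal} if $\gamma(G^A)=\mu(G)$.

\subsection{Relating the minimum genus partial duals}

\begin{definition}\label{d.qs}
A set $B$ of edges of a ribbon graph $H$ is a \emph{quasi-summand} if $r_H(B)+r_{H^*}(B)=|B|$. Two optimal sets $A,A'\subseteq E(G)$ are related by \emph{toggling a quasi-summand} if $A\sd A'$ is a quasi-summand of $G^A$.
\end{definition}

If $H$ is plane, then $M(H^*)$ is the dual of $M(H)$, and the condition becomes $r_H(B)+r_H(E\bs B)=r_H(E)$. So the quasi-summands of a plane graph are the unions of its blocks, each loop being a block. These are the sets that are toggled in \cite{Mo12}.

In general, put $x=x^A$, $x'=x^{A'}$ and $B=A\sd A'$. Then $x\sqcap x'=x^A\one_{E\bs B}$. By \eqref{e.twist} and \eqref{e.phi}, two optimal sets $A$ and $A'$ are related by toggling a quasi-summand exactly when
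\begin{equation}\label{e.adj}
w(x\sqcap x')=\mu(G),
\end{equation}
where $w$ is computed in $D(G)$. In particular, the relation is symmetric.

\begin{theorem}\label{t.moves}
Let $\mu(G)=k$. There is a family of at most $2^k$ optimal sets such that every optimal set is obtained from a member of the family by toggling a quasi-summand at most $k+1$ times.
\end{theorem}

For the proof, associate with each sign vector $y$ an extension $\hat y$ as follows. Among the extensions of $y$ on which $w$ is least, choose one whose support is maximal under inclusion. Every proper extension $z$ of $\hat y$ then has $w(z)>w(\hat y)$.

\begin{lemma}\label{l.step}
Let $x$ be an optimal vector that extends $y$, and put $x'=\hat y\circ x$. Then $x'$ is optimal, and \eqref{e.adj} holds.
\end{lemma}
\begin{proof}
The vector $x\sqcap\hat y$ extends $y$, so $w(\hat y)-w(x\sqcap\hat y)\le0$. Since $x'$ is full, Lemma~\ref{l.uncross}(2) gives
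\[ \mu(G)\le w(x')\le w(x\sqcup\hat y)\le w(x)=\mu(G). \]
As $x$ is full, $x\sqcup\hat y=x\sqcap x'$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.moves}]
For $j\ge0$ we construct a rooted tree $T_j$ of sign vectors. Its root is $\hat0$, which has $w(\hat0)=0$. At each node $z$ that is not full and has $w(z)<j$, select an edge $e$ with $z_e=0$. The children of $z$ are those vectors $\hat y$, for $y\in\{z+\delta_e,z-\delta_e\}$, that satisfy $w(\hat y)\le j$. The value of $w$ strictly increases from parent to child. So $T_j$ has depth at most $j$, and at most $2^j$ leaves.

The full nodes of $T_k$ are leaves and are optimal. We take the corresponding edge sets as our family.

Let $x$ be an optimal vector. By Lemma~\ref{l.step} with $y=0$, one toggle changes it to an optimal vector extending the root. Suppose that we have reached an optimal vector $x'$ extending a node $z$. If $z$ is full, then $x'=z$ and we are done. Otherwise $x'$ is a proper extension of $z$, so $w(z)<k$. Let $e$ be the edge selected at $z$, and let $y$ be whichever of $z\pm\delta_e$ is extended by $x'$. Then $w(\hat y)\le w(x')=k$, so $\hat y$ is a child of $z$. By Lemma~\ref{l.step}, one more toggle gives an optimal vector extending this child. We therefore arrive at a full node after at most $k+1$ toggles.
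\end{proof}

\begin{example}
Let $G$ be the disjoint union of $k$ non-orientable loops. Every edge set is feasible, so $w(x)$ is the number of non-zero entries of $x$. All $2^k$ edge sets are optimal, and no two distinct ones satisfy \eqref{e.adj}. So the number $2^k$ in Theorem~\ref{t.moves} cannot be reduced.
\end{example}

\subsection{Computing the minimum genus}

\begin{theorem}\label{t.fpt}
Given a ribbon graph $G$ of size $n$ and an integer $k\ge0$, one can decide in time $2^kn^{O(1)}$ whether $\mu(G)\le k$, and if so find an optimal set.
\end{theorem}
\begin{proof}
For a sign vector $x$, let $A$ and $B$ be the sets on which it equals $-1$ and $0$, respectively, and let $H=G^A$. By \eqref{e.twist} and \eqref{e.phi},
\[ w(x)=\gamma(H)+r_H(B)+r_{H^*}(B)-|B|, \]
so $w$ can be evaluated in polynomial time.

A function on sign vectors is \emph{bisubmodular} if it satisfies the inequality of Lemma~\ref{l.uncross}(1). Fujishige and Iwata \cite{FI} showed that an integer-valued bisubmodular function can be minimized in polynomial time, given an evaluation oracle. The restriction of $w$ to the extensions of $y$ is a bisubmodular function of the coordinates where $y$ is zero, so we can find a minimizing extension $z$. As long as some $z\pm\delta_e$, with $z_e=0$, has an extension with the same value of $w$, replace $z$ by that extension. This computes a choice of $\hat y$ in polynomial time.

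Now build $T_0,\dots,T_k$ in turn, stopping if a full node appears. The tree $T_j$ has no full node when $j<\mu(G)$, and by the proof of Theorem~\ref{t.moves} it has one when $j=\mu(G)$. Together these trees have fewer than $2^{k+2}$ nodes.
\end{proof}

\begin{theorem}\label{t.np}
Given $G$ and $k$, it is NP-complete to decide whether $\mu(G)\le k$.
\end{theorem}
\begin{proof}
A suitable set $A$ is a certificate, so the problem is in NP.

Consider graphs with edges coloured black and grey in which each vertex meets either one edge of each colour or two of each. Caprara \cite{Ca} proved that it is NP-hard to determine the largest number of alternating closed trails into which the edges of such a graph can be partitioned. Given such a graph, set aside the components that are cycles, each of which contributes one trail. Declare half-edges of the same colour to be opposite at each vertex of degree four, and suppress the vertices of degree two. The partitions then correspond to the states of a framed graph $\Gamma$. So it is NP-hard to determine $\max_\sigma|\sigma|$.

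Let $\Gamma$ have $n$ vertices and $c$ components. Form $\Gamma'$ by replacing each vertex with two vertices joined by two parallel edges. Each new vertex receives one of the two opposite pairs of the old vertex, and the ends of the parallel edges form its other opposite pair. Then $\Gamma'$ has $2n$ vertices and $c$ components.

A choice of splicings at the two new vertices joins each old half-edge, through one of the parallel edges, to an old half-edge of the other pair. It thus induces a splicing of the old vertex and creates no extra curve. Both splicings of the old vertex arise in this way. Changing the splicings at \emph{both} new vertices only exchanges the roles of the parallel edges, so it leaves the induced splicing unchanged.

Hence a state $\tau$ of $\Gamma'$ and its complement $\bar\tau$ induce the same state $\sigma$ of $\Gamma$, with $|\tau|=|\bar\tau|=|\sigma|$, and every $\sigma$ is induced. By \eqref{e.state}, for any state $\tau_0$ of $\Gamma'$,
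\[ \mu(G(\Gamma',\tau_0))=2c+2n-2\max_\sigma|\sigma|. \qedhere \]
\end{proof}

\section{The ribbon graphs of link diagrams on surfaces}\label{s.knots}

\subsection{Ribbon graphs that present a diagram}

By a \emph{diagram} on a closed surface $\Sigma$ we mean a link diagram that is cellularly embedded and checkerboard colourable. As in \cite{Mo12}, $\Sigma$ may be disconnected, and its genus is then summed over its components. We disregard components without crossings, which correspond to isolated vertices. The strands of a diagram make its underlying graph a framed graph $\Gamma$, and we say that each $G(\Gamma,\sigma)$ \emph{presents} the diagram. On the sphere these are the unsigned ribbon graphs of \cite{DFKLS}. For the projective plane, see \cite{MS}.

\begin{corollary}\label{c.knots}
Let $G$ be a ribbon graph.
\begin{enumerate}
\item $G$ presents a diagram on a surface of Euler genus at most $k$ if and only if each of its minors with at most $\binom{k+5}{4}$ edges does.
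\item $G$ presents a diagram on an orientable surface of genus at most $g$ if and only if it is orientable and each of its minors with at most $\binom{2g+5}{4}$ edges presents such a diagram.
\end{enumerate}
The bound in (2) cannot be replaced by any number less than $\binom{2g+3}{2}$.
\end{corollary}
\begin{proof}
If $G$ presents a diagram on $\Sigma$, then the state that follows the black faces gives a partial dual of $G$ cellularly embedded in $\Sigma$. Conversely, if a partial dual of $G$ is cellularly embedded in $\Sigma$, then its medial graph, with any choice of over- and under-crossings, is a diagram on $\Sigma$ presented by $G$. So the ribbon graphs in (1) form $\calP_k$, and those in (2) are the orientable members of $\calP_{2g}$. Minors of orientable ribbon graphs are orientable, so both statements follow from Theorem~\ref{t.char}. For the last sentence, take $m=2g+3$ in Theorem~\ref{t.lower}.
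\end{proof}

For example, the largest excluded minor for the ribbon graphs of diagrams on orientable surfaces of genus at most one has between $10$ and $35$ edges.

\subsection{The three questions revisited}

\noindent\underline{Question Q1:} For every $k$, the class $\calP_k$ is determined by its members with at most $\binom{k+5}{4}$ edges (Theorem~\ref{t.char}). Its excluded minors can therefore be found by a finite search. We have not listed them for any $k\ge2$, and by Theorem~\ref{t.lower} their number grows at least exponentially in $k^2$.

\smallskip
\noindent\underline{Question Q2:} The optimal sets of $G$ form at most $2^{\mu(G)}$ classes under toggling quasi-summands (Theorem~\ref{t.moves}), and this bound is attained.

\smallskip
\noindent\underline{Question Q3:} Membership of $\calP_k$ can be decided in time $2^kn^{O(1)}$, and the problem is NP-complete when $k$ varies (Theorems~\ref{t.fpt} and~\ref{t.np}).

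\medskip
A gap remains between the quadratic and quartic bounds of Main Theorem~\ref{m1}. If every edge of $G$ is critical, must $G$ have at most $\binom{\mu(G)+1}{2}$ edges? The lists in \cite{Mo16a,Mo16b} show that this is so when $\mu(G)\le2$, and the line arrangements of Theorem~\ref{t.lower} attain this number for every positive even value of $\mu$.

\end{document}
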